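\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Ex}{{\rm Ex}}
\newcommand{\EE}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The $q$--Gelfand--Tsetlin graph with an interaction:\\
universality of the boundary and its breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gorin proved that the extreme $q$--central measures on paths in the Gelfand--Tsetlin graph are
labelled by non-decreasing integer sequences $\nu$. The same answer was later obtained for
Macdonald weights. We multiply the weight $q^{vol}$ by an arbitrary bounded, translation invariant,
exponentially decaying interaction, with no assumption of solvability, smallness or monotonicity.
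For every $0<q<1$ each extreme Gibbs measure still has a label $\nu$. Each $\nu$ has a critical value
of $q$, given by a one-dimensional variational formula. Below it the measures with label $\nu$ exist
and there are finitely many extreme ones; above it there are none. At the critical value there can
be infinitely many. We deduce the exact threshold in $q$ up to which Gorin's classification
survives, and for five-vertex weights we find the whole boundary for all $q\ne1$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Preface}

The boundary of the Gelfand--Tsetlin graph describes the extreme characters of $U(\infty)$ and has
countably many continuous parameters \cite{Vo}, \cite{VK}, \cite{OO}. Gorin \cite{G} weighted the
paths of this graph by $q^{vol}$ and showed that for $0<q<1$ the boundary turns into the set
$$
 \NN=\{\nu=(\nu_1\le\nu_2\le\dots):\ \nu_j\in\mathbb Z\}.
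$$
Other approaches to this theorem appear in \cite{Pe} and \cite{GP}. The same boundary was found for
weights coming from Macdonald polynomials: by Cuenca \cite{C} when one Macdonald parameter is a
positive integer power of the other, by Olshanski \cite{O} for all parameters in $(0,1)$, and by
Van Peski \cite{VP} in the Hall--Littlewood case. Graphs with a larger vertex set or a two-sided
specialization, which we do not consider, are treated in \cite{GO}, \cite{O}, \cite{CG}. All these
works rest on exact formulas for symmetric polynomials.

In the present paper we treat general weights, for which no such formulas exist. The answer $\NN$
turns out to be universal up to a sharp threshold in $q$. For the weights just listed the threshold
is $q=1$, so their boundaries are a special case of our result. For other weights the threshold may
be smaller than $1$. Beyond it some points of $\NN$ disappear or split into several, and our main
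theorem covers this range as well.

\subsection{Statement of the main result}

A path in the Gelfand--Tsetlin graph is a sequence of vectors $\tau(N)\in\mathbb Z^N$, $N\ge1$, with
$\tau(N+1)_i\ge\tau(N)_i\ge\tau(N+1)_{i+1}$. Put $h(i,j)=\tau(i+j-1)_i$. Then paths become
\emph{patterns}, that is, integer functions on $Q=\{1,2,\dots\}^2$ such that
$$
 h(i+1,j)\le h(i,j)\le h(i,j+1).
$$
We call $h(\cdot,j)$ a \emph{row} and $h(i,\cdot)$ a \emph{column}; the levels of the graph are the
antidiagonals. The limits of the last coordinates of a path are denoted by
$$
 \nu_j(h)=\lim_{i\to\infty}h(i,j)=\lim_{N\to\infty}\tau(N)_{N+1-j}\in\mathbb Z\cup\{-\infty\}.
$$

For $p\in Q$ and $r\ge1$, the \emph{$r$--view} of $h$ from $p$ is the function
$v\mapsto h(p+v)-h(p)$, defined for those $v\in\{-r,\dots,r\}^2$ for which $p+v\in Q$. An
\emph{interaction} $\Phi$ is a sequence of real functions $\Phi^r$ of $r$--views such that
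$$
 \sup|\Phi^r|\le Me^{-cr},\qquad r=1,2,\dots,
$$
for some $M,c>0$. It has \emph{finite range} if $\Phi^r=0$ for large $r$. Let $\Phi^r_p(h)$ be the
value of $\Phi^r$ on the $r$--view of $h$ from $p$. We write $q=e^{-\beta}$ and introduce the formal
energy
$$
 H(h)=\beta\sum_{p\in Q}h(p)+\sum_{p\in Q}\sum_{r\ge1}\Phi^r_p(h).
$$
The difference $H(h)-H(h')$, taken term by term, converges absolutely when $h$ and $h'$ differ at
finitely many sites. A probability measure on patterns is a \emph{Gibbs measure} if, for every
finite $\Lambda\subset Q$, its conditional distribution given the entries outside $\Lambda$ is
proportional to $e^{-H}$. For $\Phi=0$ these are the $q$--central measures of \cite{G}. The
\emph{boundary} $\Ex$ is the set of extreme Gibbs measures. A measure lies \emph{over} $\nu\in\NN$ if
$\nu(h)=\nu$ almost surely, and the \emph{fiber} $\Ex_\nu$ is the set of extreme Gibbs measures over
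$\nu$.

The answer is expressed through two one-dimensional energies. Identify $\nu\in\NN$ with the pattern
$(i,j)\mapsto\nu_j$ and put $\phi^r_j(\nu)=\Phi^r_{(r+1,j)}(\nu)$. Write $\nu'>\nu$ if $\nu'\in\NN$,
$\nu'_j\ge\nu_j$ for all $j$, and $|\nu'-\nu|=\sum_j(\nu'_j-\nu_j)$ is positive and finite. Define
\begin{equation}\label{eq_critical}
 E(\nu'\mid\nu)=\sum_{j,r}\bigl(\phi^r_j(\nu')-\phi^r_j(\nu)\bigr),\qquad
 \beta_c(\nu)=\max\Bigl(0,\ \sup_{\nu'>\nu}\frac{-E(\nu'\mid\nu)}{|\nu'-\nu|}\Bigr).
\end{equation}
For constant $\nu$ there is no $\nu'>\nu$, and $\beta_c(\nu)=0$. Likewise, identify a partition
$\kappa$ with the pattern $(i,j)\mapsto\kappa_i$ and define
$$
 \widetilde E(\kappa)=\sum_{i,r}\bigl(\Phi^r_{(i,r+1)}(\kappa)-\Phi^r_{(i,r+1)}(\emptyset)\bigr),\qquad
 \widetilde\beta=\max\Bigl(0,\ \sup_{\kappa\ne\emptyset}\frac{-\widetilde E(\kappa)}{|\kappa|}\Bigr).
$$
Put $e(\kappa)=\beta|\kappa|+\widetilde E(\kappa)$. We call $\kappa$ \emph{stable} if
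$e(\kappa')>e(\kappa)$ for all $\kappa'\subsetneq\kappa$; the empty partition is always stable.
Finally, $j$ is an \emph{ascent} of $\nu$ if $\nu_{j+1}>\nu_j$.

\begin{theorem}\label{theorem_main}
Let $\Phi$ be any interaction, $0<q<1$ and $\nu\in\NN$.
\begin{enumerate}
\item Under every Gibbs measure $\nu(h)\in\NN$ almost surely. The boundary is the disjoint union of
the fibers.
\item If $\beta<\beta_c(\nu)$, then $\Ex_\nu$ is empty. If $\beta>\beta_c(\nu)$, then $\Ex_\nu$ is
non-empty and finite.
\item Let $\beta>\beta_c(\nu)$. If the ascents of $\nu$ have positive upper density, or if
$\beta>\widetilde\beta$, then $\Ex_\nu$ is a single point.
\item Let $\beta>\beta_c(\nu)$ and let $\nu$ be bounded. Then $\Ex_\nu$ is in bijection with the
stable partitions. Under the measure corresponding to $\kappa$, almost surely
$\lim_N\tau(N)_i=\max_j\nu_j+\kappa_i$ for all $i$.
\end{enumerate}
\end{theorem}

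The map $h(i,j)\mapsto-h(j,i)$ preserves the class of interactions and replaces $q$ by $q^{-1}$, so
the case $q>1$ is covered too.

\subsection{Universality and approximation}

Put
$$
 \beta_*=\max\Bigl(\widetilde\beta,\ \sup_{\nu\in\NN}\beta_c(\nu)\Bigr).
$$
This quantity is subadditive in $\Phi$ and is at most $2\sum_r(2r+1)\sup|\Phi^r|$. For a finite
$\Lambda\subset Q$, let $P^{\nu,\Lambda}$ be the probability measure proportional to $e^{-H}$ on the
finite set of patterns equal to $\nu$ outside $\Lambda$. We write $\Lambda_n\to Q$ if every site lies
in all but finitely many $\Lambda_n$.

\begin{theorem}\label{theorem_universal}
Let $\Phi$ be any interaction and $0<q<1$.
\begin{enumerate}
\item If $\beta>\beta_*$, then over each $\nu\in\NN$ there is exactly one Gibbs measure
$\mathcal E^\nu$, and $\Ex=\{\mathcal E^\nu\}_{\nu\in\NN}$. Every Gibbs measure equals
$\int\mathcal E^\nu\,\pi(d\nu)$ for a unique probability measure $\pi$ on $\NN$. Adding an integer
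$k$ to all entries takes $\mathcal E^\nu$ to $\mathcal E^{\nu+k}$.
\item Let $\beta>\beta_*$, $\nu^n\in\NN$ and $\Lambda_n\to Q$. The measures $P^{\nu^n,\Lambda_n}$
converge weakly to a probability measure if and only if $\nu^n$ converges coordinatewise to some
$\nu\in\NN$. The limit is then $\mathcal E^\nu$.
\item If $\beta<\beta_*$, then the projection $\Ex\to\NN$ is not a bijection.
\end{enumerate}
\end{theorem}

{\bf Remark 1.} Suppose that $H$ is a sum of functions of two consecutive levels, so that the weights
sit on the edges of the graph. The law of the first $N$ levels given $\tau(N)=\lambda$ is then given
by $P^{\nu,\Lambda}$ with $\Lambda=\{i+j\le N\}$ and $\nu_j=\lambda_{\max(N+1-j,1)}$. So part 2
identifies the Martin boundary.

{\bf Remark 2.} For $\Phi=0$ we have $\beta_*=0$, and we recover parts 1, 3 and 4 of
\cite[Theorem 1.1]{G}, together with Proposition 1.2 and the convergence criterion in Theorem 1.3
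of that paper. We have no analogue for general $\Phi$ of the product formula in part 2 of
\cite[Theorem 1.1]{G}.

\subsection{The critical value}

It is natural to hope that all fibers are finite when $q\ne1$, including those with
$\beta=\beta_c(\nu)$. This holds for nearest neighbor interactions with finitely many values and
fails in general.

\begin{proposition}\label{proposition_critical}
Let $0<q<1$.
\begin{enumerate}
\item Suppose that $\Phi^r=0$ for $r>1$ and
$$
 \Phi^1_{(i,j)}(h)=V\bigl(h(i,j+1)-h(i,j)\bigr)+\widetilde V\bigl(h(i,j)-h(i+1,j)\bigr),
$$
where $V$ takes finitely many values and $\widetilde V$ is bounded. The following are equivalent:
$\Ex_\nu\ne\emptyset$; $\beta>\beta_c(\nu)$; $\beta|\nu'-\nu|+E(\nu'\mid\nu)>0$ for all $\nu'>\nu$.
\item There exist an interaction of finite range and $\nu\in\NN$ for which $\Ex_\nu$ is infinite.
\end{enumerate}
\end{proposition}

Two questions are left open. We do not classify the critical fibers for general $\Phi$. We also do
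not compute the finite number $|\Ex_\nu|$ when $\nu$ is unbounded, its ascents have density zero,
and $\beta_c(\nu)<\beta\le\widetilde\beta$.

\subsection{Macdonald and five-vertex weights}

Let $\psi_{\lambda/\mu}(\mathsf q,\mathsf t)$ be the branching coefficients of Macdonald polynomials.

\begin{proposition}\label{proposition_Macdonald}
For $0\le\mathsf q<1$ and $0<\mathsf t<1$ the weight
$\prod_N\psi_{\tau(N+1)/\tau(N)}(\mathsf q,\mathsf t)$ is given by an interaction with $\beta_*=0$.
\end{proposition}

Taking $q=\mathsf t^{\pm1}$ we recover the boundary of the Macdonald graph \cite{C}, \cite{O},
\cite{VP}. By subadditivity of $\beta_*$, it remains the same when any sufficiently small interaction
is added.

In the next example the boundary changes infinitely often as $q\to1$. Give a factor $a>0$ to each
pair $(N,i)$ with $\tau(N+1)_i>\tau(N)_i$. This weights the corners of the lattice paths
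$j\mapsto h(i,j)$, as in the five-vertex model. Put $g_j=\nu_{j+1}-\nu_j$.

\begin{proposition}\label{proposition_five}
For these weights and any $0<q<1$, the boundary is in bijection with the set of $\nu\in\NN$
satisfying the following condition.
\begin{enumerate}
\item For $a\ge1$: $aq^{k-j}<1$ whenever $j<k$, $g_j=0$ and $g_k\ge2$.
\item For $a\le1$: $q^{(k-j)g_k}<a$ for every ascent $k$, where $j$ is the preceding ascent
($j=0$ if there is none).
\end{enumerate}
\end{proposition}

\subsection{The method and its relation to earlier work}

The proofs compare the weight of a pattern with the weight of the pattern obtained by deleting one
column from its first $n$ rows. By translation invariance, the interaction feels this change only
near the deleted column, at the far end of the rows, and along the $n$th row. Averaging over $n$
makes the last contribution negligible, however strong the interaction is. This yields moment bounds
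which make the sequence of rows behave like a one-dimensional spin system.

Without an interaction, tightness of the excess volume for the weight $q^{vol}$ was proved by Caputo,
Martinelli and Toninelli \cite{CMT}. Deducing uniqueness from a bound on the energy across a cut is a
classical idea, see \cite{BLP}. The example in Section \ref{section_critical} adapts the construction
of positive eigenvectors of infinite matrices as limits of Green functions, cf.\ \cite{Pr}.

\subsection*{Organization of the paper}
Section 2 fixes notation. Section 3 contains general facts on Gibbs measures and states the two
moment bounds. Theorems \ref{theorem_main} and \ref{theorem_universal} are proved in Section 4. The
proofs of the moment bounds and the computations for the two examples are postponed to Section 5.
Section 6 deals with the critical value.

\section{Combinatorial setup}

From now on $\beta>0$. The letter $C$ denotes constants which may change from line to line. Unless
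stated otherwise they depend only on $\Phi$ and $\beta$.

A \emph{term} is a pair $(p,r)$. Its \emph{box} is the set of sites of $Q$ within
$\ell^\infty$--distance $r$ of $p$. Fix $\rho\in(0,1)$ such that
\begin{equation}\label{eq_decay}
 \sum_{r\ge D/2}r^3\sup|\Phi^r|\le C\rho^D,\qquad D\ge0.
\end{equation}
A term $((i,j),r)$ is \emph{$n$--inner} if $j+r\le n$, and \emph{$n$--outer} otherwise.

\begin{lemma}\label{lemma_outer}
Suppose that two patterns differ only in the first $n$ rows, at no more than $s_j<\infty$ sites of
row $j$. The $n$--outer terms contribute at most $C\sum_{j\le n}\rho^{n-j}s_j$ in absolute value to
the difference of their energies.
\end{lemma}
\begin{proof}
A site lies in at most $(2r+1)^2$ boxes of radius $r$. If it is in row $j\le n$ and the term is
$n$--outer, then $2r>n-j$. Apply \eqref{eq_decay}.
\end{proof}

Put $d(i,j)=h(i,j)-h(i+1,j)\ge0$. If $\nu(h)=\nu\in\NN$, put $u(i,j)=h(i,j)-\nu_j$. Then
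$u_j=u(\cdot,j)$ is a partition. Let $\ell_j$ be the number of its non-zero parts and let
$$
 m_j=\sum_i i\,u(i,j).
$$
Note that $\ell_j\le|u_j|\le m_j$ and $\ell_j^2\le2m_j$. If $\nu_j=\nu_{j+1}$, then
$u_j\subset u_{j+1}$.

For $0<\theta<1$ and a non-negative sequence $f$ we use the Abel mean
$\langle f_j\rangle_\theta=(1-\theta)\sum_j\theta^{j-1}f_j$. With $w_n=(1-\theta)^2\theta^{n-1}$ we
have
\begin{equation}\label{eq_Abel}
 \sum_nw_n\sum_{j\le n}f_j=\langle f_j\rangle_\theta,\qquad
 \sum_nw_n\sum_{j\le n}\rho^{n-j}f_j\le\frac{1-\theta}{1-\rho}\,\langle f_j\rangle_\theta.
\end{equation}
In particular $\sum_nnw_n=1$.

\section{Gibbs measures and moment bounds}

We use the following standard facts, see \cite{D} and \cite[Chapter 7]{Ge}. Every Gibbs measure is a
unique mixture of extreme ones. Extreme Gibbs measures are trivial on the tail $\sigma$--algebra,
and two different ones are mutually singular. Since $\nu(h)$ is tail measurable, it is almost surely
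constant under an extreme measure, and a Gibbs measure over $\nu$ is a mixture of points of
$\Ex_\nu$.

Let $P$ be a Gibbs measure and $f$ a finitely supported integer function on $Q$. If $A$ is an event
such that $h-f$ is a pattern for all $h\in A$, then by definition
\begin{equation}\label{eq_Gibbs}
 P(A-f)=\int_Ae^{H(h)-H(h-f)}\,dP.
\end{equation}
If $P$ lies over $\nu$, the first $n$ rows take countably many values, and any two of these differ at
finitely many sites. Hence \eqref{eq_Gibbs} gives the \emph{strip property}: almost surely the
conditional law of the first $n$ rows, given the other rows, is proportional to $e^{-H}$ on the set
of all admissible fillings with limits $\nu_1,\dots,\nu_n$. In particular, these weights have a
finite sum.

\begin{lemma}\label{lemma_move}
Let $P$ be a Gibbs measure and $T:A\to A'$ a measurable map between events, such that $Th$ differs
from $h$ at finitely many sites. Let $\gamma$ be a measurable function on $A$ with
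$\sum_{h:\,Th=g}e^{-\gamma(h)}\le1$ for every $g$. Then
\begin{equation}\label{eq_move}
 \int_Ae^{H(h)-H(Th)-\gamma(h)}\,dP\le P(A').
\end{equation}
If moreover $P(A)=1$ and $H(h)-H(Th)-\gamma(h)\ge Y-Z$, where $Y,Z\ge0$ and $\EE Z<\infty$, then
$\EE Y\le\EE Z$. The same holds for $P=P^{\nu,\Lambda}$, provided that $\nu\le Th\le h$ on its
support.
\end{lemma}
\begin{proof}
Split $A$ into countably many parts according to the value of $f=h-Th$, change variables in each
part by \eqref{eq_Gibbs}, and sum. The left side of \eqref{eq_move} becomes
$\int_{A'}\sum_{h:\,Th=g}e^{-\gamma(h)}\,dP(g)$. The second claim follows from $x\le e^x-1$. In the
last case $T$ preserves the support of $P^{\nu,\Lambda}$, so the same proof applies.
\end{proof}

The next two propositions are proved in Section \ref{section_proofs}.

\begin{proposition}\label{proposition_first}
There is $\theta_0=\theta_0(\Phi,\beta)<1$ such that for every Gibbs measure, and for every measure
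$P^{\nu,\Lambda}$,
$$
 \bigl\langle\EE\bigl(h(1,j)-\nu_j(h)\bigr)\bigr\rangle_\theta\le C,\qquad\theta_0\le\theta<1.
$$
\end{proposition}

\begin{proposition}\label{proposition_second}
Suppose that $\beta-\beta_c(\nu)\ge\eps>0$. For every Gibbs measure over $\nu$, and for every measure
$P^{\nu,\Lambda}$,
$$
 \sum_{j\le n}\EE m_j\le C_\eps n,\qquad n=1,2,\dots,
$$
where $C_\eps$ depends only on $\Phi$, $\beta$ and $\eps$.
\end{proposition}

\section{The boundary of the graph}

\subsection{A necessary condition for existence}

\begin{proposition}\label{proposition_empty}
Let $\nu'>\nu$ and $\eta=\beta|\nu'-\nu|+E(\nu'\mid\nu)$. If $\eta<0$, or if $\eta=0$ and $\Phi$ has
finite range, then there is no Gibbs measure over $\nu$.
\end{proposition}
\begin{proof}
Choose $n$ with $\nu'_j=\nu_j$ for $j>n$. Let $s^k$ be the pattern equal to $\nu'$ in the first $k$
columns and to $\nu$ in the others. For $h$ with $\nu(h)=\nu$ put $h^k=\max(h,s^k)$. These patterns
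differ from $h$ only in the first $n$ rows, and for large $k$ they are distinct.

Fix $j$ and $r$. For large $k$, near column $k$ and in the first $j+r$ rows, the patterns $h^k$ and
$h^{k+1}$ coincide with $s^k$ and $s^{k+1}$. Hence the sum
$\sum_i\bigl(\Phi^r_{(i,j)}(h^{k+1})-\Phi^r_{(i,j)}(h^k)\bigr)$ telescopes to
$\phi^r_j(\nu')-\phi^r_j(\nu)$. Since $h^k$ and $h^{k+1}$ differ at no more than $n$ sites, dominated
convergence gives $H(h^{k+1})-H(h^k)\to\eta$. In the finite range case the difference equals $\eta$
for large $k$. Under either hypothesis $\sum_ke^{H(h)-H(h^k)}=\infty$, which contradicts the strip
property.
\end{proof}

\subsection{Limit measures}

\begin{proposition}\label{proposition_limit}
Let $\nu^n\to\nu\in\NN$ coordinatewise, $\beta-\beta_c(\nu^n)\ge\eps>0$ and $\Lambda_n\to Q$. The
sequence $P^{\nu^n,\Lambda_n}$ is tight, and all its limit points are Gibbs measures over $\nu$.
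\end{proposition}
\begin{proof}
By Proposition \ref{proposition_second}, for each $j$ the laws of $u_j$ are tight in the countable
set of partitions. So every subsequence has a further subsequence along which the joint law of
$u_1,\dots,u_j$ converges for every $j$. The limit is a measure over $\nu$. For a finite $\Lambda$,
the set of admissible fillings of $\Lambda$ depends on finitely many outside entries. Their weights
are uniform limits of functions of finitely many entries. Thus the prescribed conditional
distributions are continuous in the product topology, and the Gibbs property passes to the limit.
\end{proof}

\subsection{Finiteness of the fibers}

In this subsection and the next two we fix $\nu$ with $\beta>\beta_c(\nu)$, and constants may depend
on $\nu$. Put
$$
 \Gamma_n(K)=\Bigl\{\sum_{j\le n}\rho^{n-j}m_j\le K\Bigr\}.
$$
Proposition \ref{proposition_second} and Markov's inequality give, for any Gibbs measure $P$ over
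$\nu$,
\begin{equation}\label{eq_good}
 \sum_{n\le N}P\bigl(\Gamma_n(K)^c\bigr)\le CN/K.
\end{equation}

\begin{lemma}\label{lemma_cut}
Let $P,P'\in\Ex_\nu$ and $K,\delta>0$. Suppose that for infinitely many $n$ there is a partition
$\kappa$ such that $G=\Gamma_n(K)\cap\{u_n=\kappa\}$ has probability at least $\delta$ under both
measures. Then $P=P'$.
\end{lemma}
\begin{proof}
Condition on $G$ and on the rows $j>n$. Since row $n$ is fixed, the set of possible fillings of the
first $n$ rows does not depend on the other rows. In the difference of the energies of two such
fillings, the $n$--inner terms do not depend on the other rows either. The $n$--outer terms
contribute at most $CK$ by Lemma \ref{lemma_outer}. The strip property now gives
$P(A\mid G)\le e^{CK}P'(A\mid G)$ for every event $A$ determined by the first $n$ rows. Hence
$$
 P(A)\le1-\delta+\delta^{-1}e^{CK}P'(A).
$$
As $n$ can be arbitrarily large, this extends to all events by approximation in the measure $P+P'$.
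So $P$ and $P'$ are not mutually singular.
\end{proof}

\begin{proposition}\label{proposition_finite}
The fiber $\Ex_\nu$ is finite.
\end{proposition}
\begin{proof}
Choose $K$ such that the right side of \eqref{eq_good} is at most $N/8$. Let $F$ be the number of
partitions of size at most $K$. Suppose that $\Ex_\nu$ contains $s>2F$ different measures, and apply
\eqref{eq_good} to their average $\bar P$. For infinitely many $n$ we get
$\bar P(\Gamma_n(K)^c)\le1/4$, so at least $s/2$ of the measures give $\Gamma_n(K)$ probability at
least $1/2$. Each of these gives probability at least $1/(2F)$ to
$\Gamma_n(K)\cap\{u_n=\kappa\}$ for some $\kappa$ with $|\kappa|\le K$. Two of them share the same
$\kappa$. Some pair does so for infinitely many $n$, contrary to Lemma \ref{lemma_cut}.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{proposition_dense}
If the ascents of $\nu$ have positive upper density, then $\Ex_\nu$ has at most one point.
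\end{proposition}
\begin{proof}
Let $P,P'\in\Ex_\nu$. Take $\alpha>0$ such that, for infinitely many $N$, there are at least
$\alpha N$ ascents in $[1,N]$. We consider only these $N$. Given $R$, call $n\in(R,N]$ \emph{steep}
if $[n-R,n)$ contains at least $\alpha R/2$ ascents. These intervals contain at least
$R(\alpha N-2R)$ ascents in total, and at most $R$ each. So for large $N$ there are at least
$\alpha N/3$ steep indices.

Let $A_n=\Gamma_n(K)\cap\{m_{n-R}\le\alpha R/2\}$. By \eqref{eq_good} and Proposition
\ref{proposition_second} we can fix $K$ and $R$ so large that
$\sum_{R<n\le N}(P+P')(A_n^c)\le\alpha N/12$. Then $P(A_n)\ge1/2$ and $P'(A_n)\ge1/2$ for infinitely
many steep $n$.

For such $n$ and $h\in A_n$, let $Th$ be the pattern obtained by replacing $h$ with $\min(h,\nu_n)$
in the first $n$ rows. We have $h(1,n-R)\le\nu_{n-R}+\alpha R/2\le\nu_n$, so only the rows
$n-R<j\le n$ change. In these rows $|u_j|\le K\rho^{-R}$. Therefore $|H(h)-H(Th)|$ and the number of
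preimages of a pattern are bounded independently of $n$. The image of $T$ lies in
$\Gamma_n(K)\cap\{u_n=\emptyset\}$. By \eqref{eq_move} with constant $\gamma$, the probability of this
event is bounded away from zero under both measures. Lemma \ref{lemma_cut} gives $P=P'$.
\end{proof}

\begin{proposition}\label{proposition_sparse}
If the ascents of $\nu$ have density zero and $\beta>\widetilde\beta$, then $\Ex_\nu$ has at most one
point.
\end{proposition}
\begin{proof}
Put $X_n=\sum_{j\le n}|u_j|$. It suffices to prove that $\EE X_n=o(n)$ for every Gibbs measure over
$\nu$. Indeed, together with \eqref{eq_good} this verifies the hypothesis of Lemma \ref{lemma_cut}
with $\kappa=\emptyset$ and $K$ large.

Fix $n$. Call $b\in[0,n]$ a \emph{break} if $b\in\{0,n\}$, or $\nu_b\ne\nu_{b+1}$, or
$u_b\ne u_{b+1}$. Let $B_n$ be the number of breaks and $s_n=o(n)$ the number of ascents in $[1,n]$.
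The partitions $u_j$ increase on every interval where $\nu$ is constant. Counting separately the
breaks with $|u_b|\le K$ and with $|u_b|>K$, we obtain $B_n\le(K+2)(s_n+2)+X_n/K$ for every $K$.
Since $\EE X_n\le Cn$, this gives $\EE B_n=o(n)$.

Let $Th$ be obtained by replacing $h$ with $\nu$ in the first $n$ rows. Say that a term $((i,j),r)$
\emph{crosses} $b$ if $j-r\le b<j+r$. Consider a term that crosses no break. If $j>n$, it is
unchanged. If $j\le n$, its contribution to $H(h)-H(Th)$ is the $(i,r)$ summand of
$\widetilde E(u_j)$.

Let $\Delta_j$ be the distance from $j$ to the nearest break. A term that crosses a break and whose
box contains a changed site of row $j$ has $2r\ge\Delta_j$. The summands of $\widetilde E(u_j)$ not
accounted for above have $r\ge\Delta_j$, and they vanish unless $\ell_j\ge1$ and $i\le\ell_j+r$. By
\eqref{eq_decay},
$$
 H(h)-H(Th)\ge\sum_{j\le n}e(u_j)-C\sum_{j\le n}\ell_j\rho^{\Delta_j}
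 \ge(\beta-\widetilde\beta)X_n-C\Bigl(B_n\sum_{j\le n}\ell_j^2\Bigr)^{1/2}.
$$
The square root has expectation $o(n)$ by the Cauchy--Schwarz inequality, because $\ell_j^2\le2m_j$.

Take $0<\eta<\beta-\widetilde\beta$. Choose $W>0$ with
$1+e^{-W}\sum_\kappa e^{-\eta|\kappa|}\le e^\eta$, and set
$$
 \gamma(h)=\eta n+\sum_{j\le n:\ u_j\ne u_{j-1}}\bigl(W+\eta|u_j|\bigr)\le\eta n+WB_n+\eta X_n,
$$
where $u_0=\emptyset$. Summing successively over $u_n,\dots,u_1$ shows that $\gamma$ satisfies the
hypothesis of Lemma \ref{lemma_move}. Thus $(\beta-\widetilde\beta-\eta)\EE X_n\le\eta n+o(n)$, and
$\eta$ is arbitrarily small.
\end{proof}

\subsection{Bounded sequences}

\begin{proposition}\label{proposition_bounded}
Part 4 of Theorem \ref{theorem_main} holds.
\end{proposition}
\begin{proof}
For bounded $\nu$ the partitions $u_j$ increase from some index on. By Proposition
\ref{proposition_second}, they are almost surely eventually equal to a partition $\kappa$, which is
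tail measurable. The patterns with given $\nu$ and $\kappa$ form a countable set
$\mathcal C_\kappa$, and any two of them differ at finitely many sites. By \eqref{eq_Gibbs}, this set
carries a Gibbs measure if and only if $Z_\kappa=\sum_{\mathcal C_\kappa}e^{-H}$ is finite, where $H$
is measured from a fixed element. That measure is then unique and extreme. It remains to prove that
$Z_\kappa<\infty$ exactly when $\kappa$ is stable.

Choose $L\ge1$ such that $\kappa_{L+1}=0$ and $\nu_j=\nu_L$ for $j\ge L$, and let
$h\in\mathcal C_\kappa$. Outside the strips $\{i\le L\}$ and $\{j\le L\}$ we have $h=\nu$. On their
intersection there are finitely many possibilities for $h$. The columns $\xi^i=h(i,\cdot)$, $i>L$,
decrease to $\nu$ in the finite set $\{\xi\in\NN:\nu_j\le\xi_j\le\nu_L\}$. The partitions $u_j$,
$j>L$, increase to $\kappa$. So each of these two sequences changes its value a bounded number of
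times.

By \eqref{eq_decay}, the terms whose boxes meet both strips have a bounded total. So do the terms
whose boxes meet one strip and straddle a change in it. Every other term either meets no strip and
does not depend on $h$, or sees identical columns $\xi^i$, or sees identical rows $\nu_L+u_j$.
Consequently
$$
 H(h)=\sum_{i>L}\bigl(\beta|\xi^i-\nu|+E(\xi^i\mid\nu)\bigr)+\sum_{j>L}\bigl(e(u_j)-e(\kappa)\bigr)+O(1)
$$
uniformly on $\mathcal C_\kappa$.

A pattern is determined by its entries in the corner and by the multiplicities of the values
$\xi\ne\nu$ and $\kappa'\subsetneq\kappa$ in the two sequences. Each $\xi\ne\nu$ enters $H$ with a
positive coefficient, since $\beta>\beta_c(\nu)$. If $\kappa$ is stable, so does each $\kappa'$, and
$Z_\kappa$ is bounded by a multiple of a finite product of convergent geometric series. Otherwise
take $\kappa'\subsetneq\kappa$ with $e(\kappa')\le e(\kappa)$. The patterns with $u_j=\emptyset$ for
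$j\le L$, $u_j=\kappa'$ for $L<j\le L+k$, and $u_j=\kappa$ afterwards have energy bounded above
uniformly in $k$. Hence $Z_\kappa=\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{theorem_main} and \ref{theorem_universal}}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
Proposition \ref{proposition_first} shows that all $\nu_j(h)$ are almost surely finite, which gives
part 1. If $\beta<\beta_c(\nu)$, Proposition \ref{proposition_empty} applies. If
$\beta>\beta_c(\nu)$, the fiber is non-empty by Proposition \ref{proposition_limit} with
$\nu^n=\nu$, and it is finite by Proposition \ref{proposition_finite}. Part 3 follows from
Propositions \ref{proposition_dense} and \ref{proposition_sparse}, and part 4 is Proposition
\ref{proposition_bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_universal}]
If $\beta>\beta_*$, every fiber is a single point by Theorem \ref{theorem_main}. The decomposition
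into extreme measures then gives the integral formula, in which $\pi$ must be the law of $\nu(h)$.
Adding a constant to all entries preserves differences of energies. This proves part 1.

If $\nu^n\to\nu$, Proposition \ref{proposition_limit} with $\eps=\beta-\beta_*$ gives
$P^{\nu^n,\Lambda_n}\to\mathcal E^\nu$. Conversely, suppose that these measures converge to a
probability measure $P$. The laws of $h(1,j)$ are tight, and so are those of $h(1,j)-\nu^n_j$ by
Proposition \ref{proposition_first}. Hence $\nu^n_j$ is bounded for each $j$. Any subsequential limit
$\nu$ satisfies $\mathcal E^\nu=P$, so there is only one such limit. This proves part 2.

Let $\beta<\beta_*$. If $\beta<\beta_c(\nu)$ for some $\nu$, that fiber is empty. Otherwise
$\beta<\widetilde\beta$, and some partition has $e(\kappa)<0$. A partition minimal with this property
is non-empty and stable. By part 4 of Theorem \ref{theorem_main}, the fiber over a constant sequence
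has at least two points.
\end{proof}

\section{Some proofs}\label{section_proofs}

\subsection{The first column (Proof of Proposition \ref{proposition_first})}

Fix $n,L\ge1$. Define $Th(i,j)=h(i+1,j)$ for $i\le L$, $j\le n$, and leave the other entries
unchanged. Then $Th$ is a pattern and $\nu(h)\le Th\le h$. Put $t_j=h(1,j)-h(L+1,j)$. In row $j\le n$
the sum of the entries drops by $t_j$, and at most $\min(t_j,L)$ entries change.

Fix $j,r$ with $j+r\le n$, and write $a_i=\Phi^r_{(i,j)}(h)$, $a'_i=\Phi^r_{(i,j)}(Th)$. We have
$a'_i=a_{i+1}$ for $r<i\le L-r$, and $a'_i=a_i$ for $i>L+r$. Thus
$|\sum_i(a_i-a'_i)|\le(6r+2)\sup|\Phi^r|$, and all the $n$--inner terms together contribute at most
$Cn$. With Lemma \ref{lemma_outer} we get
$$
 H(h)-H(Th)\ge\beta\sum_{j\le n}t_j-Cn-C\sum_{j\le n}\rho^{n-j}\min(t_j,L).
$$
The pattern $h$ is determined by $Th$ and the numbers $d(1,j)\in[0,t_j]$, $j\le n$. So we may apply
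Lemma \ref{lemma_move} with
$\gamma=\sum_{j\le n}\bigl(\frac\beta2d(1,j)-\log(1-e^{-\beta/2})\bigr)$, which yields
$$
 \frac\beta2\sum_{j\le n}\EE t_j\le Cn+C\sum_{j\le n}\rho^{n-j}\EE\min(t_j,L).
$$
By \eqref{eq_Abel},
$$
 \frac\beta2\langle\EE t_j\rangle_\theta\le C+C(1-\theta)\langle\EE\min(t_j,L)\rangle_\theta.
$$
The right side is finite thanks to the truncation at $L$. If $C(1-\theta)\le\beta/4$, its second
summand can therefore be absorbed in the left side. We obtain
$\langle\EE t_j\rangle_\theta\le4C/\beta$ for all $L$. Let $L\to\infty$ and use monotone
convergence.\qed

\subsection{The other columns (Proof of Proposition \ref{proposition_second})}

Fix $n\ge1$ and $k\ge2$. For $h$ with $\nu(h)=\nu$ define $Th(i,j)=h(i+1,j)$ for $i\ge k$, $j\le n$,
and leave the other entries unchanged. Again $Th$ is a pattern and $\nu\le Th\le h$. In row $j\le n$
the sum of the entries drops by $u(k,j)$, and at most $u(k,j)$ entries change. Put
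$$
 S=\sum_{j\le n}\rho^{n-j}u(k,j),\qquad
 S'=n\rho^k+\sum_{j\le n}\sum_{i\ge1}\rho^{|i-k|}d(i,j).
$$

\begin{lemma}\label{lemma_energy}
We have $H(h)-H(Th)\ge\eps\sum_{j\le n}u(k,j)-CS-CS'$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma_outer}, the $n$--outer terms contribute at most $CS$ in absolute value.

Let $\xi=h(k,\cdot)\in\NN$. Fix $j,r$ with $j+r\le n$ and define $a_i,a'_i$ as before. Now $a'_i=a_i$
for $i<k-r$, $a'_i=a_{i+1}$ for $i\ge k+r$, and $a_i=\phi^r_j(\nu)$ for large $i$. Therefore, with all
sums restricted to $i\ge1$,
\begin{equation}\label{eq_telescope}
 \sum_i(a_i-a'_i)=\sum_{k-r\le i\le k+r}a_i-\sum_{k-r\le i<k+r}a'_i-\phi^r_j(\nu).
\end{equation}
Suppose that $k>2r$ and that $d(i',j')=0$ whenever $|i'-k|\le2r$ and $|j'-j|\le r$. Then every $a_i$
and $a'_i$ on the right equals $\phi^r_j(\xi)$, and \eqref{eq_telescope} equals
$\phi^r_j(\xi)-\phi^r_j(\nu)$. In all other cases it differs from this value by at most
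$(4r+2)\sup|\Phi^r|$. By \eqref{eq_decay}, the errors with $2r\ge k$ add up to at most $Cn\rho^k$.
Those caused by a given site $(i',j')$ with $d(i',j')\ge1$ add up to at most $C\rho^{|i'-k|}$. Hence,
up to an error $CS'$, the $n$--inner terms contribute
\begin{equation}\label{eq_inner}
 \sum_{j+r\le n}\bigl(\phi^r_j(\xi)-\phi^r_j(\nu)\bigr).
\end{equation}

In order to use the definition of $\beta_c(\nu)$ we truncate $\xi$. Put
$\nu'_j=\min(\xi_j,\nu_{n+1})$ for $j\le n$ and $\nu'_j=\nu_j$ for $j>n$. Then $\nu'>\nu$ or
$\nu'=\nu$, and
$$
 E(\nu'\mid\nu)\ge-\beta_c(\nu)|\nu'-\nu|\ge-\beta_c(\nu)\sum_{j\le n}u(k,j).
$$
The function $\phi^r_j$ depends only on the consecutive differences of its argument within
$[j-r,j+r]$. If $b<n$ and $\xi_{b+1}-\xi_b\ne\nu'_{b+1}-\nu'_b$, then
$\xi_{b+1}>\max(\xi_b,\nu_{n+1})$. The corresponding values $\xi_{b+1}$ are distinct and lie in
$(\nu_{n+1},\xi_n]$, so there are at most $u(k,n)$ such $b$. Thus replacing $\xi$ by $\nu'$ changes
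\eqref{eq_inner} by at most $Cu(k,n)\le CS$. The resulting sum differs from $E(\nu'\mid\nu)$ by the
summands with $j+r>n$. Their total is at most $CS$, as in Lemma \ref{lemma_outer}, because
$\nu'_j\ne\nu_j$ implies $j\le n$ and $u(k,j)\ge1$. Adding the volume term $\beta\sum_{j\le n}u(k,j)$
completes the proof.
\end{proof}

Given $Th$, the deleted entry $h(k,j)$ lies between $Th(k,j)$ and $Th(k-1,j)$. So $Th$ has at most
$e^\gamma$ preimages, where
$$
 \gamma=\sum_{j\le n}\bigl(Th(k-1,j)-Th(k,j)\bigr)=\sum_{j\le n}\bigl(d(k-1,j)+d(k,j)\bigr)\le CS'.
$$
Both $S$ and $S'$ are integrable by Proposition \ref{proposition_first}. Lemmas \ref{lemma_move} and
\ref{lemma_energy} give $\eps\sum_{j\le n}\EE u(k,j)\le C\,\EE S+C\,\EE S'$.

Let $\theta\ge\theta_0$, $x_k=\langle\EE u(k,j)\rangle_\theta$ and
$z_i=\langle\EE d(i,j)\rangle_\theta$. Then $x_k=\sum_{i\ge k}z_i\le x_1\le C$. By \eqref{eq_Abel},
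$$
 \eps x_k\le C(1-\theta)x_k+C\rho^k+C\sum_i\rho^{|i-k|}z_i,\qquad k\ge2.
$$
For all $\theta$ close enough to $1$, depending on $\eps$, the first summand on the right is at most
$\eps x_k/2$. Summing over $k$ then gives $\sum_kx_k\le C_\eps$. Summing with the weights $k$, and
using $\sum_kk\rho^{|i-k|}\le Ci$ and $\sum_iiz_i=\sum_kx_k$, gives
$$
 \langle\EE m_j\rangle_\theta=\sum_kkx_k\le C_\eps.
$$
The choice $\theta=1-1/n$ proves the proposition for large $n$. Enlarging $C_\eps$ extends it to all
$n$.\qed

\subsection{Macdonald weights (Proof of Proposition \ref{proposition_Macdonald})}

Let $f(x)=(\mathsf tx;\mathsf q)_\infty/(\mathsf qx;\mathsf q)_\infty$. For interlacing signatures
$\mu$ and $\lambda$ of lengths $N$ and $N+1$ one has \cite[Chapter VI, \S\S6--7]{Mac}
$$
 \psi_{\lambda/\mu}=\prod_{1\le a\le b\le N}
 \frac{f(\mathsf q^{\mu_a-\mu_b}\mathsf t^{b-a})\,f(\mathsf q^{\lambda_a-\lambda_{b+1}}\mathsf t^{b-a})}
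 {f(\mathsf q^{\lambda_a-\mu_b}\mathsf t^{b-a})\,f(\mathsf q^{\mu_a-\lambda_{b+1}}\mathsf t^{b-a})},
$$
with $0^0=1$. For $p\in Q$ and $k\ge0$ put $F_k(v)=\log f(\mathsf q^{h(p)-h(p+v)}\mathsf t^k)$ if
$p+v\in Q$, and $F_k(v)=0$ otherwise. Grouping the factors by the position $p$ of the entry with
index $a$ and by $k=b-a$, we see that the weight is given by
$$
 \Phi^{k+1}_p=F_k(k+1,-k)+F_k(k,-k-1)-F_k(k,-k)-F_k(k+1,-k-1).
$$
The function $f$ is smooth and positive on $[0,1]$, and $f(0)=1$. Hence
$|\Phi^{k+1}|\le C\mathsf t^k$. If $h$ does not depend on $i$, the four summands cancel in pairs. They
also cancel in pairs if $h$ does not depend on $j$ and $p$ lies in a row $j>k+1$. So $E$ and
$\widetilde E$ vanish identically.\qed

\subsection{Five-vertex weights (Proof of Proposition \ref{proposition_five})}

These weights are as in part 1 of Proposition \ref{proposition_critical}, with $\widetilde V=0$,
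$V(0)=0$ and $V(x)=-\log a$ for $x>0$. Here $\widetilde\beta=0$, so every non-empty fiber is a single
point. We must decide when
\begin{equation}\label{eq_five}
 q^{|\nu'-\nu|}a^{\Delta}<1\quad\text{for all }\nu'>\nu,
\end{equation}
where $\Delta$ is the net gain in the number of ascents.

Let $a\ge1$. Adding $1$ to $\nu$ on $(j,k]$ shows that the stated condition is necessary. Conversely,
write $\nu'-\nu$ as the sum of the indicators of the maximal intervals $(j,k]$ in its superlevel sets,
and add them one at a time. Each step lowers $g_k$ by one and, if $j\ge1$, raises $g_j$ by one. No
index is both a left and a right endpoint, so every gap changes monotonically. A step gains at most
one ascent, and it can gain one only if originally $g_j=0$ and $g_k\ge2$. So each step contributes a
factor less than $1$ to \eqref{eq_five}.

Let $a\le1$. Adding $g_k$ to $\nu$ on $(j,k]$ removes one ascent, so the stated condition is
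necessary. Conversely, the intervals $(j,k]$ of the statement are disjoint, and each contains exactly
one ascent of $\nu$. So $-\Delta$ is at most the number of these intervals that contain no ascent of
$\nu'$. On such an interval $\nu'-\nu\ge g_k$, and \eqref{eq_five} follows.\qed

\section{Critical fibers (Proof of Proposition \ref{proposition_critical})}\label{section_critical}

\begin{proof}[Proof of part 1]
By Theorem \ref{theorem_main} and Proposition \ref{proposition_empty}, it is enough to show that the
supremum in \eqref{eq_critical} is attained when $\beta=\beta_c(\nu)$. Here
$$
 E(\nu'\mid\nu)=\sum_j\bigl(V(\nu'_{j+1}-\nu'_j)-V(\nu_{j+1}-\nu_j)\bigr).
$$
Given $\beta'\in[\beta/2,\beta)$, choose $\nu'>\nu$ with $\beta'|\nu'-\nu|+E(\nu'\mid\nu)<0$ and with
$|\nu'-\nu|$ as small as possible. The left side is additive over the maximal intervals of the
support of $\nu'-\nu$, so this support is a single interval. Let $n$ be its length. Subtracting $1$ on
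this interval changes only two gaps. By minimality $\beta'n<4\sup|V|$, and then
$\beta'|\nu'-\nu|<2(n+1)\sup|V|$. Hence the ratio $-E(\nu'\mid\nu)/|\nu'-\nu|$ belongs to a finite set
independent of $\beta'$. It also lies in $(\beta',\beta]$, so it equals $\beta$ when $\beta'$ is close
to $\beta$.
\end{proof}

\begin{proof}[Proof of part 2]
Let $\sigma(i,j)=1$ if $j\ge1$ and $h(i,j+1)-h(i,j)=1$, and let $\sigma(i,j)=0$ otherwise. Put
$J=\beta/8$. Take $\Phi^r=0$ for $r\ne2$ and
$$
 \Phi^2_{(i,j)}=-\beta\sigma(i,j)+J\,|\sigma(i,j)-\sigma(i,j-2)|.
$$
Let $\nu_{j+1}-\nu_j$ be $2$ for odd $j$ and $5$ for even $j$. If $\nu(h)=\nu$, then $\sigma(i,j)=1$
means that $u(i,j)-u(i,j+1)$ equals $1$ for odd $j$ and $4$ for even $j$.

The \emph{$k$th block} is the pair $(u_{2k-1},u_{2k})$. Its \emph{length} is $y_k=\ell_{2k-1}$, with
$y_0=0$, and its \emph{excess} is $\delta_k=|u_{2k-1}|+|u_{2k}|-y_k$. The block is \emph{clean} if
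$\delta_k=0$, that is, if it equals $((1^{y_k}),\emptyset)$. Suppose that all blocks from some point
on are clean and of the same length. Then $H=\sum_p(\beta u(p)+\Phi^2_p)$ has finitely many non-zero
summands. If all blocks are clean, then
\begin{equation}\label{eq_clean}
 H=J\sum_k|y_k-y_{k-1}|.
\end{equation}

Replace the first $k$ blocks by clean blocks of the same lengths, and let
$\delta=\delta_1+\dots+\delta_k$. The result is a pattern, and the volume term drops by $\beta\delta$.
A value $\sigma(i,j)=1$ can be lost only if $j\le2k$ is even and $u(i,j)\ge4$, which costs at most
$\beta\delta/4$ in total. At most $\delta$ entries change, so the $J$--terms change by at most
$4J\delta$. Thus cleaning lowers $H$ by at least $\beta\delta/4$. A block of given length is described
by two partitions of total size equal to its excess. So the total weight of the patterns that clean
to a given one is at most $C_0^k$ times the weight of the latter, where
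$C_0=\bigl(\sum_\kappa e^{-\beta|\kappa|/4}\bigr)^2$.

Fix $\lambda>C_0\sum_{x\in\mathbb Z}e^{-J|x|}$. For $y\ge1$ consider the pairs $(n,h)$ such that
$n\ge0$, $\nu(h)=\nu$, and all blocks of $h$ after the $n$th are clean of length $y$. Give such a pair
the weight $\lambda^{-n}e^{-H(h)}$. The total weight is finite by the cleaning bound and
\eqref{eq_clean}. Let $P_y$ be the normalized measure. The cleaning bound also shows that each
$\delta_k$ is tight uniformly in $y$.

Next, suppose that the first $k$ blocks are clean and $|y_k-y_{k-1}|\ge D\ge1$. Then $n\ge k-1$.
Insert before the $k$th block a clean block of any length between $y_{k-1}$ and $y_k$, and increase
$n$ by one. There are at least $D$ choices. Each leaves $H$ unchanged and divides the weight by
$\lambda$, and the original pair is recovered by deleting the inserted block. Together with the
cleaning bound this gives
$$
 P_y\bigl(|y_k-y_{k-1}|\ge D\bigr)\le C_0^k\lambda/D.
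$$
So every block is tight uniformly in $y$. In particular $P_y(n<k)\le P_y(y_k=y)\to0$ as $y\to\infty$.
Given $n$, the Gibbs property holds in the first $2n$ rows. As in Proposition
\ref{proposition_limit}, the laws of $h$ converge along some sequence $y\to\infty$ to a Gibbs measure
$P^\lambda$ over $\nu$.

Let $A_k$ be the event that the first $k$ blocks are empty. For $k\ge1$, deleting the first block and
decreasing $n$ by one maps the pairs in $A_{k+1}$ bijectively to those in $A_k$ and multiplies the
weights by $\lambda$. Hence
$$
 P^\lambda(A_k)=\lambda^{1-k}P^\lambda(A_1),
$$
and $P^\lambda(A_1)>0$ by the strip property. Geometric sequences with different ratios are linearly
independent, so the measures $P^\lambda$ are linearly independent too. All of them are mixtures of
points of $\Ex_\nu$, which must therefore be infinite.
\end{proof}

\begin{thebibliography}{CMT}

\bibitem[BLP]{BLP} J.~Bricmont, J.~L.~Lebowitz, C.-E.~Pfister, On the equivalence of boundary
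conditions, J. Stat. Phys. 21 (1979), 573--582.

\bibitem[CMT]{CMT} P.~Caputo, F.~Martinelli, F.~L.~Toninelli, Convergence to equilibrium of biased
plane partitions, arXiv:0903.5079.

\bibitem[C]{C} C.~Cuenca, Asymptotic formulas for Macdonald polynomials and the boundary of the
$(q,t)$-Gelfand--Tsetlin graph, SIGMA 14 (2018), 001, arXiv:1704.02429.

\bibitem[CG]{CG} C.~Cuenca, V.~Gorin, $q$-deformed character theory for infinite-dimensional
symplectic and orthogonal groups, arXiv:1812.06523.

\bibitem[D]{D} E.~B.~Dynkin, Sufficient statistics and extreme points, Ann. Probab. 6 (1978),
705--730.

\bibitem[Ge]{Ge} H.-O.~Georgii, Gibbs measures and phase transitions, de Gruyter, 1988.

\bibitem[G]{G} V.~Gorin, The $q$-Gelfand--Tsetlin graph, Gibbs measures and $q$-Toeplitz matrices,
Adv. Math. 229 (2012), 201--266, arXiv:1011.1769.

\bibitem[GO]{GO} V.~Gorin, G.~Olshanski, A quantization of the harmonic analysis on the
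infinite-dimensional unitary group, arXiv:1504.06832.

\bibitem[GP]{GP} V.~Gorin, G.~Panova, Asymptotics of symmetric polynomials with applications to
statistical mechanics and representation theory, Ann. Probab. 43 (2015), 3052--3132.

\bibitem[Mac]{Mac} I.~G.~Macdonald, Symmetric functions and Hall polynomials, 2nd ed., Oxford
University Press, 1995.

\bibitem[OO]{OO} A.~Okounkov, G.~Olshanski, Asymptotics of Jack polynomials as the number of
variables goes to infinity, Int. Math. Res. Notices 1998, no.~13, 641--682.

\bibitem[O]{O} G.~Olshanski, Macdonald polynomials and extended Gelfand--Tsetlin graph,
arXiv:2007.06261.

\bibitem[Pe]{Pe} L.~Petrov, The boundary of the Gelfand--Tsetlin graph: new proof of
Borodin--Olshanski's formula, and its $q$-analogue, arXiv:1208.3443.

\bibitem[Pr]{Pr} W.~E.~Pruitt, Eigenvalues of non-negative matrices, Ann.~Math. Statist. 35 (1964),
1797--1800.

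\bibitem[VP]{VP} R.~Van Peski, Hall--Littlewood polynomials, boundaries, and $p$-adic random
matrices, arXiv:2112.02147.

\bibitem[VK]{VK} A.~M.~Vershik, S.~V.~Kerov, Characters and factor representations of the infinite
unitary group, Soviet Math. Dokl. 26 (1982), 570--574.

\bibitem[Vo]{Vo} D.~Voiculescu, Repr\'esentations factorielles de type II$_1$ de $U(\infty)$,
J. Math. Pures Appl. 55 (1976), 1--20.

\end{thebibliography}

\end{document}
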